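\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\DeclareMathOperator{\sech}{sech}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mb}{\bar{\mu}}

\begin{document}

\title{Single-Mode Squeezed Light at Arbitrary Gain in Single-Pass PDC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact results for the Schmidt spectrum of pulsed parametric down-conversion in waveguides with linear dispersion. The squeezing parameters obey a sum rule: $\sum_\ell\ln\cosh^2r_\ell$ is proportional to the pump energy at every gain. We use it to show that an unapodized waveguide, driven by a hyperbolic-secant pulse of area $\pi$, emits at most $2\theta+O(\theta^2)$ photon pairs on average outside its first Schmidt mode, where $\theta>0$ is the phasematching angle. The bound is independent of the squeezing, so a single pass can come arbitrarily close to unit purity at any prescribed brightness. Sources made factorable at low gain cannot do this. We also prove that the recently simulated decrease of higher-order squeezing parameters is, in long waveguides, the beginning of an oscillation governed by the pulse area. Finally, we determine when the purity is exactly one. This never happens for co-propagating beams, but it happens at every squeezing level for one counter-propagating design.
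\end{abstract}

\maketitle

\section{Introduction}

Gaussian boson sampling and heralded state preparation require bright squeezed pulses that occupy one temporal mode~\cite{Hamilton,Vernon}. Parametric down-conversion (PDC) in a waveguide is a standard way to produce them. At low gain, the design rule is well established: group velocities, pump and poling are chosen so that the joint spectral amplitude (JSA) factorizes~\cite{Grice,QB}.

At high gain, time ordering changes the mode structure~\cite{Christ,QS,Quesada}, and an initially factorable source loses purity~\cite{Houde,Thekkadath}. Proposed remedies add a second pass~\cite{Houde,Houde2} or a separately pumped frequency-conversion process that traps the light~\cite{Presutti}.

Kumar, Krsti\'c, Saravi and Setzpfandt~\cite{Kumar} recently found that a single pass can purify itself rapidly. In their simulations, the higher-order squeezing parameters peak and then fall with gain if the pump group velocity is intermediate between the signal and idler velocities. They proposed a qualitative interference picture and concluded that this ordering is sufficient for the effect. In classical optics, the same ordering is known to allow growing modes bound to the pump pulse~\cite{Sukhorukov,Kaup}. These works leave open how much light remains in the other Schmidt modes, and whether it can be eliminated.

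In this work, we answer both questions analytically. We give a single-pass design in which the higher-order photon number is arbitrarily small, uniformly in the gain. We prove the suppression seen in Ref.~\cite{Kumar} for long unapodized waveguides and show that it reverses at higher pump power. We also identify all exactly single-mode sources within the model. Section~II introduces the model and the sum rule, Sec.~III presents the results, and the appendices contain the longer proofs.

\section{Theory}

We consider a lossless waveguide with an undepleted classical pump and linear dispersion. Let $t$ be the time in the pump frame, and $\beta_j=1/v_g^j-1/v_g^p$ for $j=s,i$. The signal annihilation operator $a$ and the idler creation operator $c=b^\dagger$ obey~\cite{Quesada,Houde}
\begin{equation}
\begin{aligned}
(\partial_z+\beta_s\partial_t)a&=f(z)p(t)\,c,\\
(\partial_z+\beta_i\partial_t)c&=f^*(z)p^*(t)\,a.
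\end{aligned}
\label{eq:model}
\end{equation}
The poling envelope $f$ and pump envelope $p$ are bounded, integrable and not identically zero. We normalize $\sup|f|=1$ and take $\Delta=\beta_s-\beta_i>0$. The equations simulated in Ref.~\cite{Kumar} take this form when their slowly varying prefactors are evaluated at the carrier frequencies. The phasematching angle is given by $\tan\theta=-\beta_s/\beta_i$. By linearity, we may treat $a$ and $c$ as ordinary functions.

In the coordinates $u=\beta_sz-t$ and $v=t-\beta_iz$,
\begin{equation}
\partial_va=qc,\qquad\partial_uc=q^*a,\qquad q=fp/\Delta.
\label{eq:normal}
\end{equation}
The inputs $a(u,-\infty)$, $c(-\infty,v)$ determine the outputs $a(u,\infty)$, $c(\infty,v)$ through
\begin{equation}
\begin{pmatrix}a_{\rm out}\\c_{\rm out}\end{pmatrix}
=M\begin{pmatrix}a_{\rm in}\\c_{\rm in}\end{pmatrix},
\qquad M=\begin{pmatrix}A&B\\D&C\end{pmatrix}.
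\end{equation}
In terms of the squeezing parameters $r_1\ge r_2\ge\dots$, the singular values are $\sinh r_\ell$ for $B$, $\cosh r_\ell$ for $A$ and $C$, and $e^{\pm r_\ell}$ for $M$~\cite{Christ,Quesada}. They are unchanged by increasing reparametrizations of $u$ and $v$ that preserve $|q|^2du\,dv$.

The mean pair number, its higher-order part and the spectral purity are
\begin{equation}
\begin{gathered}
N=\sum_{\ell\ge1}\sinh^2r_\ell,\qquad N_h=\sum_{\ell\ge2}\sinh^2r_\ell,\\
\cP=N^{-2}\sum_\ell\sinh^4r_\ell\ \ge\ 1-2N_h/N.
\end{gathered}
\label{eq:purity}
\end{equation}
To first order, the kernel of $B$ is $q$, whose Fourier transform is the low-gain JSA. The first-order pair number is
\begin{equation}
E=\iint|q|^2du\,dv=\frac1\Delta\int|f|^2dz\int|p|^2dt.
\end{equation}

To go beyond first order, we treat $u$ as the evolution variable. Set $a_{\rm in}=0$ and $e_u=q^*(u,\cdot)\in L^2(dv)$. Eliminating $a$ gives $\partial_uc=K_uc$, where
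\begin{equation}
(K_uc)(v)=e_u(v)\int_{-\infty}^ve_u^*(v')c(v')\,dv'.
\label{eq:K}
\end{equation}
Since $\int\|K_u\|du\le E$, there is a bounded, invertible propagator $C_u$ from $-\infty$ to $u$. Its Dyson series shows that $B$ depends continuously on $q\in L^2$ in Hilbert--Schmidt norm, uniformly for bounded $E$.

Define $w_u=C_u^\dagger e_u$, so that $(Bc_{\rm in})(u)=\langle w_u,c_{\rm in}\rangle$. Because $K_u+K_u^\dagger=|e_u\rangle\langle e_u|$, we have
\begin{equation}
S_u\equiv C_u^\dagger C_u=1+\int_{-\infty}^u|w_{u'}\rangle\langle w_{u'}|\,du',
\end{equation}
and $S_\infty=1+B^\dagger B$. The Fredholm determinant satisfies
\begin{equation}
\partial_u\ln\det S_u=\langle w_u,S_u^{-1}w_u\rangle=\|e_u\|^2.
\end{equation}
Integration gives the sum rule
\begin{equation}
\sum_\ell\ln\cosh^2r_\ell=E.
\label{eq:sum}
\end{equation}
Equivalently, the probability of emitting no pair is exactly $e^{-E}$. Trace formulas of this kind are familiar from inverse scattering and the theory of Volterra operators~\cite{ZS,GK}; we have not seen this one applied to PDC.

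The sum rule turns any lower bound on $r_1$ into an upper bound on all remaining modes:
\begin{equation}
\Pi\equiv\prod_{\ell\ge2}\cosh r_\ell=\frac{e^{E/2}}{\cosh r_1},
\qquad N_h\le\Pi^2-1.
\label{eq:Pi}
\end{equation}

\section{Exact Results}

\subsection{Unapodized Case}

Let $f=1$ on $[0,L]$ and zero elsewhere, and let $p>0$. We assume $v_g^s<v_g^p<v_g^i$, that is, $0<\theta<90^\circ$. For a pump duration $\tau$, define
\begin{equation}
\begin{gathered}
\mu=\frac{\beta_s}{\Delta}=\frac{\tan\theta}{1+\tan\theta},\qquad\mb=1-\mu,\\
Q(s)=\frac{\tau\,p(\tau s)}{\sqrt{|\beta_s\beta_i|}},\qquad
Z=\frac{\mu|\beta_i|L}{\tau}.
\end{gathered}
\end{equation}
We call $\cA=\int Q\,ds$ the pulse area. Put $x=\mb u/\tau$ and $y=\mu v/\tau$. Then $s=y-x=t/\tau$, and $\zeta=\mu x+\mb y$ runs from $0$ to $Z$ along the waveguide. After rescaling the fields, Eq.~\eqref{eq:normal} becomes $\partial_ya=Qc$ and $\partial_xc=Qa$, or
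\begin{equation}
(\mb\partial_\zeta+\partial_s)a=Qc,\qquad(\mu\partial_\zeta-\partial_s)c=Qa.
\label{eq:scaled}
\end{equation}
The norms are now $\|a\|^2=\mb\int|a|^2ds$ and $\|c\|^2=\mu\int|c|^2ds$. Up to free propagation, $M=e^{ZH}$, with $H$ the generator of Eq.~\eqref{eq:scaled}. Also, $E=Z\int Q^2ds$.

Our main result concerns the pulse $Q=\sech s$, which has area $\pi$. Its gain is set by $L/\tau$. Define
\begin{equation}
\Lambda=\frac{\sin\pi\mu}{\pi\mu\mb}=\prod_{n\ge1}\Big[1+\frac{\mu\mb}{n(n+1)}\Big],
\end{equation}
so that $1<\Lambda\le4/\pi$.

\emph{Result 1. For $Q=\sech s$, every $0<\theta<90^\circ$ and every length,}
\begin{equation}
N_h\le\min\Big\{2,\ \frac{1}{(1-2\mu)^2\Lambda^2}-1\Big\}.
\label{eq:main}
\end{equation}
\emph{Moreover, $\cosh r_1=e^Z/\Pi$, and $\Pi\to\Lambda$ as $Z\to\infty$.}

We prove the second bound in Eq.~\eqref{eq:main} here. Substitution in Eq.~\eqref{eq:scaled} shows that $H\xi=\xi$ and $H^\dagger\eta=\eta$ for
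\begin{equation}
\xi=\begin{pmatrix}e^{\mu s}\\e^{-\mb s}\end{pmatrix}\sech s,\qquad
\eta=\begin{pmatrix}e^{-\mu s}\\e^{\mb s}\end{pmatrix}\sech s.
\end{equation}
In components, this gives
\begin{equation}
D\xi_a+C\xi_c=e^Z\xi_c,\qquad A^\dagger\eta_a+D^\dagger\eta_c=e^Z\eta_a.
\end{equation}
The Dyson series of $M$ contains only translations and multiplications by positive functions, so every block preserves positivity. The first identity therefore implies $D\xi_a\le e^Z\xi_c$ pointwise. The second then yields
\begin{equation}
\begin{aligned}
\langle\eta_a,A\xi_a\rangle
&=e^Z\langle\eta_a,\xi_a\rangle-\langle\eta_c,D\xi_a\rangle\\
&\ge2e^Z(\mb-\mu).
\end{aligned}
\end{equation}
From $\int e^{2\mu s}\sech^2s\,ds=2\pi\mu/\sin\pi\mu$, we find $\|\xi_a\|^2=\|\eta_a\|^2=2/\Lambda$. Hence
\begin{equation}
\cosh r_1=\|A\|\ge(1-2\mu)\Lambda e^Z.
\end{equation}
For $\mu>1/2$, exchange signal and idler. Since $E=2Z$, the factor $e^Z$ cancels in Eq.~\eqref{eq:Pi} and the bound follows. The other statements follow from the closed-form kernel of $B$ in Appendix~\ref{app:kernel}.

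For small $\theta$ (in radians), Result~1 reads
\begin{equation}
N_h\le2\theta+O(\theta^2),\qquad1-\cP\le\frac{4\theta+O(\theta^2)}{N},
\label{eq:small}
\end{equation}
uniformly in the gain. As $L$ increases, $N$ takes every positive value. Any prescribed brightness can thus be combined with a purity arbitrarily close to one. The cost is length, since $|\beta_i|L/\tau=\mu^{-1}\ln(\Pi\cosh r_1)$.

For example, $\tan\theta=0.01$ gives $N_h<0.021$. Reference~\cite{Kumar} measures gain by $G=(\sum r_\ell^2)^{1/2}$ and reports $\cP\approx0.96$ for its two best unapodized waveguides at 26~dB ($G=2.993$). At that gain, $r_1^2\ge G^2-N_h$ implies $N>98$, so our design has
\begin{equation}
1-\cP<4.3\times10^{-4}.
\end{equation}
With their idler walk-off of $0.86$~ps/mm and $\tau=100$~fs, it requires $L\approx27$~mm, compared with their $1.66$--$2.5$~mm. We show in Sec.~\ref{sec:apod} that merely lengthening a $\theta=0$ waveguide leaves a nonzero impurity.

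We next vary the pump amplitude at fixed shape, as in Ref.~\cite{Kumar}. The following statement covers Gaussian as well as hyperbolic-secant pulses and is proved in Appendix~\ref{app:area}.

\emph{Result 2. Let $Q>0$ be smooth, integrable and log-concave, and put $Q_1=\int|s|Q\,ds$. For all $\ell$ and $Z$,}
\begin{equation}
\cosh r_\ell\ge\frac1{|\cos\cA|+\pi\ell Q_1/Z}.
\label{eq:peak}
\end{equation}
\emph{If $\cos\cA\ne0$, let $n$ be the integer nearest to $\cA/\pi$. There are rates $\lambda_1>\dots>\lambda_n>0$ such that, as $Z\to\infty$,}
\begin{equation}
r_\ell=\lambda_\ell Z+O(1)\ \ (\ell\le n),\qquad r_{n+1}=O(1).
\label{eq:valley}
\end{equation}

Fix $\ell\ge2$. At the areas $\pi/2,3\pi/2,\dots$, Eq.~\eqref{eq:peak} gives $r_\ell\ge\ln Z-O(1)$. At the areas $\pi,2\pi,\dots,(\ell-1)\pi$, Eq.~\eqref{eq:valley} shows that $r_\ell$ stays bounded. In a sufficiently long waveguide, $r_\ell$ therefore falls and revives at least $\ell-1$ times as the pump amplitude grows. The first fall is the behavior reported in Ref.~\cite{Kumar}, now established for every $\ell\ge2$ and every angle between $0$ and $90^\circ$.

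Result~2 also gives a sharp threshold for purification. Below $\cA=\pi/2$, the inequality $N\ge E$ implies $\cP\le\sinh^2r_1/E=O(1/Z)$. For $\pi/2<\cA<3\pi/2$, the sum rule and the boundedness of $r_2$ give $N_h=O(Z)$. Hence $1-\cP=O(Ze^{-2\lambda_1Z})$.

\subsection{Apodized Case}\label{sec:apod}

We now allow arbitrary complex $f$ and $p$. Consider first the conventional target, a factorable $q$. Phase changes and reparametrization reduce it to the constant $\sqrt E$ on the unit square. Iterating Eq.~\eqref{eq:normal} and reflecting the input coordinate gives
\begin{equation}
B(x,y)=\sum_{n\ge0}\frac{E^{n+1/2}x^ny^n}{(n!)^2}
=\sqrt E\,I_0\big(2\sqrt{Exy}\big).
\label{eq:bessel}
\end{equation}
This kernel is known from transient Raman scattering~\cite{Raymer}, and its counterpart appears in frequency conversion~\cite{Reddy}. All factorable sources thus share one purity curve $\cP_F(E)$. The kernel has infinite rank, so $\cP_F<1$ for every $E>0$. Appendix~\ref{app:fact} shows that
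\begin{equation}
1-\cP_F\simeq
\begin{cases}E^2/72,&E\to0,\\1/(8r_1^2),&E\to\infty.\end{cases}
\label{eq:floor}
\end{equation}
The purity dips and recovers, as found numerically for a nearly factorable source in Ref.~\cite{Kumar}.

By continuity in $q$, every sequence of designs whose low-gain purity tends to one approaches this same curve. This includes increasingly long waveguides at $\theta=0$. For small enough $\theta$, Eq.~\eqref{eq:small} beats that limit at any given brightness. At fixed $\theta$, its impurity falls as $e^{-2r_1}$ instead of $r_1^{-2}$.

Equation~\eqref{eq:bessel} also shows that the group-velocity ordering alone does not guarantee suppression. Take $f=e^{-z^2/2d^2}$ and $p\propto e^{-t^2/2\tau^2}$, with $\beta_s\beta_i<0$ and $\tau^2=|\beta_s\beta_i|d^2$. The $uv$ term in $\ln q$ vanishes, so $q$ factorizes. Each term of Eq.~\eqref{eq:bessel} is a positive operator that grows at least as $\sqrt E$. By the min--max principle, every $r_\ell$ then increases strictly with pump power, even at $\theta=45^\circ$.

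Furthermore, no apodization keeps the higher-order modes suppressed as the pump amplitude grows at fixed shape. Equation~\eqref{eq:model} gives $r_1\le\|f\|_1\|p\|_\infty$, and hence
\begin{equation}
\ln\Pi\ge E/2-\|f\|_1\|p\|_\infty.
\end{equation}
The first term is quadratic in the amplitude, while the second is linear.

It remains to ask whether some design has $\cP=1$ exactly. Here we also admit a backward-propagating idler. With laboratory time $t_L$, the derivatives in Eq.~\eqref{eq:model} are then $\partial_{t_L}/v_g^s+\partial_z$ and $\partial_{t_L}/|v_g^i|-\partial_z$. Equation~\eqref{eq:normal} holds again, with $u=t_L-z/v_g^s$, $v=t_L+z/|v_g^i|$ and $\Delta=1/v_g^s+1/|v_g^i|$.

\emph{Result 3. No co-propagating source described by Eq.~\eqref{eq:model} has $\cP=1$. A counter-propagating source has $\cP=1$ if $v_g^p=v_g^s$ and}
\begin{equation}
f(z)=\sech(z/d),\qquad
p(t)=\begin{cases}1/d,&0<t<T,\\0,&\text{otherwise}.\end{cases}
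\label{eq:perfect}
\end{equation}
\emph{Its squeezing, $\cosh r_1=e^{T/(\Delta d)}$, takes any value as $T$ varies. Up to translations and exchange of signal and idler, every single-mode source has these moduli $|f|$, $|p|$ and this velocity matching.}

The proof is in Appendix~\ref{app:pure}. Counter-propagation is known to give nearly pure photons at low gain~\cite{Gatti}; Eq.~\eqref{eq:perfect} makes the purity exact at all gains. By continuity in $q$, truncating the poling and rounding the pulse edges introduce errors that can be made arbitrarily small.

\subsection{Role of the group velocities}

Appendix~\ref{app:pure} shows that $B$ has the rank-one kernel $\phi(u)\psi(v)$, with $\|\psi\|=1$, if and only if
\begin{equation}
\begin{gathered}
q(u,v)=\frac{\phi(u)\psi(v)}{1+\Phi(u)\Psi(v)},\\
\Phi(u)=\int_{-\infty}^u|\phi|^2,\qquad\Psi(v)=\int_v^\infty|\psi|^2.
\end{gathered}
\label{eq:rankone}
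\end{equation}
Potentials of this type are known from the dromion solutions of the Davey--Stewartson equation~\cite{Fokas}. Where smooth and nonzero, they satisfy $\partial_u\partial_v\ln|q|=|q|^2$. For co-propagating beams, this reads
\begin{equation}
(\ln|f|)''+\beta_s\beta_i\,(\ln|p|)''=|fp|^2.
\label{eq:liouville}
\end{equation}
The left side measures the correlation present at low gain and vanishes for a factorable source. The right side is the correction due to time ordering. A pure high-gain source must therefore be correlated at low gain, with a definite sign and strength.

In a uniform waveguide, Eq.~\eqref{eq:liouville} can hold at the pump maximum only if $\beta_s\beta_i<0$. This is the ordering identified in Ref.~\cite{Kumar}. The pulse-shaped solutions are then exactly the hyperbolic secants of area $\pi$. The only remaining departure from Eq.~\eqref{eq:rankone} is the cutoff at the two waveguide ends, $\mu x+\mb y=0$ and $Z$. As $\theta\to0^+$, these become lines of constant $y$, which Eq.~\eqref{eq:rankone} allows. This is the reason for choosing a small positive angle.

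For $\beta_s\beta_i>0$, consider $I(t)=\int(|\beta_s||a|^2+|\beta_i||c|^2)dz$. Equation~\eqref{eq:model} gives $|I'|\le2|p|I/\sqrt{\beta_s\beta_i}$. The two limits of $I$ are the squared input and output norms, so $r_1\le\int|p|dt/\sqrt{\beta_s\beta_i}$ for any length. With a fixed pump, a uniform waveguide then has $\cP\le\sinh^2r_1/E=O(1/L)$. This is consistent with the multimode output found at $\theta=-11^\circ$ in Ref.~\cite{Kumar}.

\section{Conclusion}

We have shown that time ordering imposes no purity ceiling below one on single-pass PDC. Uniform poling, a small positive phasematching angle and a hyperbolic-secant pump of area $\pi$ make the higher-order photon number arbitrarily small at all gains. Exactly unit purity requires counter-propagation, where we have given the design. The suppression reported in Ref.~\cite{Kumar} is, in long uniform waveguides, part of an oscillation with pulse area. It is absent for factorable sources with the same group velocities.

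These results assume constant group velocities and neglect loss, pump depletion and Kerr effects. Such corrections will limit how long the waveguide, and hence how small $\theta$, can usefully be. Our proof of the oscillation requires a sufficiently long unapodized waveguide, and it does not locate the extrema for the particular devices of Ref.~\cite{Kumar}. The sum rule, the bound~\eqref{eq:main} and Result~3 involve no limit of length or gain.

\appendix

\section{Transfer Kernel at Area $\pi$}\label{app:kernel}

Let an idler impulse enter at a point $(x',y')$ on $\zeta=0$, with $s'=y'-x'$. For $x>x'$ and $y\ge y'$, the response inside the waveguide is
\begin{equation}
\begin{aligned}
a&=\sech s'\,\frac{\cosh(y-x')}{\cosh(y-x)},\\
c&=\delta(y-y')+\sech s'\,\frac{\sinh(x-x')}{\cosh(y-x)},
\end{aligned}
\end{equation}
and it vanishes elsewhere inside. Differentiation verifies $\partial_ya=Qc$ and $\partial_xc=Qa$, including the jump $\sech(y'-x)$ of $a$ at $y=y'$. The regular part of $c$ vanishes at $x=x'$, as required.

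At the output, $x=Z-\mb s$ and $y=Z+\mu s$. At the input, $x'=-\mb s'$ and $y'=\mu s'$. As a kernel on unweighted $L^2(ds)$, we obtain
\begin{equation}
B(s,s')=\sqrt{\mu\mb}\,\frac{\cosh(Z+\mu s+\mb s')}{\cosh s\,\cosh s'}
\end{equation}
on the strip $-Z/\mb<s'-s<Z/\mu$, and zero outside it.

Let $B_0$ be the rank-one kernel obtained by replacing the numerator with $\frac12e^{Z+\mu s+\mb s'}$ on the whole plane. Its norm is $e^Z/\Lambda$. On the strip, $B-B_0$ has squared Hilbert--Schmidt norm at most $e^{-2Z}/\Lambda^2\le1$. In the region $s'>s+Z/\mu$, the inequality $\sech^2s'\le4e^{-2s'}$ bounds $\iint|B_0|^2$ by
\begin{equation}
\mu\mb\int ds\,\frac{e^{2Z+2\mu s}}{\cosh^2s}\int_{s+Z/\mu}^\infty e^{-2\mu s'}ds'=\mb.
\end{equation}
The opposite region contributes at most $\mu$. Therefore $\|B-B_0\|_{\rm HS}^2\le2$.

Since $N_h$ is the smallest squared Hilbert--Schmidt distance from $B$ to a rank-one operator, $N_h\le2$. We also have $|\sinh r_1-e^Z/\Lambda|\le\sqrt2$, so $\Pi=e^Z/\cosh r_1\to\Lambda$.

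\section{Dependence on the Pulse Area}\label{app:area}

\emph{Proof of Eq.~\eqref{eq:peak}.} Let $\chi(\zeta)$ be the indicator function of $[0,Z]$. With $s$ as the evolution variable,
\begin{equation}
\partial_sa=-\mb\partial_\zeta a+\chi Qc,\qquad
\partial_sc=\mu\partial_\zeta c-\chi Qa.
\label{eq:unitary}
\end{equation}
This evolution is unitary on $L^2(d\zeta)\oplus L^2(d\zeta)$. It carries $(a_{\rm in},c_{\rm out})$ at $s=-\infty$ to $(a_{\rm out},c_{\rm in})$ at $s=\infty$.

Take $h$ in the span of $\chi\sin(j\pi\zeta/Z)$, $j=1,\dots,\ell$, so that $\|h'\|\le\pi\ell\|h\|/Z$. We compare the exact solution having $a_{\rm in}=0$ and $c_{\rm out}=h$ with
\begin{equation}
\tilde a=h(x)\sin\vartheta,\quad\tilde c=h(y)\cos\vartheta,\quad
\vartheta=\int_{-\infty}^sQ.
\end{equation}
The two agree at $s=-\infty$. The residuals of $(\tilde a,\tilde c)$ in Eq.~\eqref{eq:unitary} are
\[
Q\cos\vartheta\,[h(x)-\chi h(y)],\quad
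-Q\sin\vartheta\,[h(y)-\chi h(x)].
\]
Here $x=\zeta-\mb s$, $y=\zeta+\mu s$ and $\chi h(\zeta)=h(\zeta)$. Each bracket therefore has norm at most $|s|\|h'\|$. Duhamel's formula and unitarity give
\begin{equation}
\|C^{-1}h-h\cos\cA\|\le Q_1\|h'\|.
\end{equation}
Thus $C$ stretches every vector of an $\ell$-dimensional space by at least the right side of Eq.~\eqref{eq:peak}. The min--max principle completes the proof.

\emph{Proof of Eq.~\eqref{eq:valley}.} The eigenvalue equation of $H$ is
\begin{equation}
a'=-\mb\lambda a+Qc,\qquad c'=\mu\lambda c-Qa.
\label{eq:eig}
\end{equation}
For ${\rm Re}\,\lambda\ge0$, take its Jost solutions $e^{-\mb\lambda s}m_+$ and $e^{\mu\lambda s}m_-$, with $m_+(\infty)=(1,0)$ and $m_-(-\infty)=(0,1)$. The Volterra equations for $m_\pm$ do not contain $\mu$, and they bound each component by $e^{\cA}$. They are those of the Zakharov--Shabat problem with spectral parameter $i\lambda/2$~\cite{ZS}. Its scattering coefficient $\alpha(\lambda)=\det(m_+,m_-)$ is analytic for ${\rm Re}\,\lambda>0$, is continuous up to the imaginary axis, and tends to one at infinity.

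We use the theorem of Klaus and Shaw~\cite{KS}. For a smooth, nonnegative, integrable potential with a single lobe, the zeros of $\alpha$ in ${\rm Re}\,\lambda>0$ are real and simple. Their number is the largest integer $n\ge0$ with $(n-\frac12)\pi<\cA$. These zeros are our $\lambda_j$.

There are no zeros on the imaginary axis when $\cos\cA\ne0$, as their integration-by-parts method shows. Suppose $\alpha(i\Omega)=0$. Then Eq.~\eqref{eq:eig} has a solution with $|a|^2+|c|^2=1$ and $a(-\infty)=c(\infty)=0$. Writing $ac^*=X+iY$, we find
\begin{equation}
Y'=-\Omega X,\qquad(|a|^2)'=-(|c|^2)'=2QX.
\end{equation}
The first relation gives $\Omega\int X\,ds=0$. Integrating the second by parts on each side of a maximum $s_0$ of $Q$ gives
\begin{equation}
2\!\int\!X=\frac1{Q(s_0)}+\int_{-\infty}^{s_0}\!\frac{|a|^2Q'}{Q^2}-\int_{s_0}^\infty\!\frac{|c|^2Q'}{Q^2}>0.
\end{equation}
The terms at infinity vanish because $|a|$ and $|c|$ are bounded by the respective tail integrals of $Q$, which are $O(Q)$ by log-concavity. Hence $\Omega=0$, but $\alpha(0)=\cos\cA\ne0$.

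The kernel of $R(\lambda)=(\lambda-H)^{-1}$ consists of products of components of $m_+$ and $m_-$, divided by $\alpha$. Apart from constants, these are multiplied by $e^{-\mb\lambda(s-s')}$ for $s>s'$ and by $e^{-\mu\lambda(s'-s)}$ for $s<s'$. Therefore
\begin{equation}
\|\sqrt Q\,R(\lambda)\sqrt Q\|\le{\rm const}/|\alpha(\lambda)|.
\label{eq:res}
\end{equation}
Each $\lambda_j$ is a simple pole of $R$, with a rank-one spectral projection $\Gamma_j$.

We bound the rest of the evolution by Kato's smoothness method~\cite{Kato}; see Ref.~\cite{KM} for related results at $\mu=1/2$. Write $H=H_0+QV$, where $H_0$ generates translations and $V$ is a constant matrix. Take $\psi_0$ with $\Gamma_j\psi_0=0$ for all $j$, and define
\[
g(\zeta)=\sqrt Q\,e^{\zeta H}\psi_0,\qquad g_0(\zeta)=\sqrt Q\,e^{\zeta H_0}\psi_0.
\]
Free components cross the integrable function $Q$ at constant speed. Thus $\int\|g_0\|^2d\zeta\le{\rm const}\,\|\psi_0\|^2$, and this free estimate holds for any initial vector.

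The Laplace transform $\hat g=\sqrt Q\,R\psi_0$ extends analytically to ${\rm Re}\,\lambda>0$ and satisfies
\begin{equation}
\hat g=\hat g_0+\sqrt Q\,R\sqrt Q\,V\hat g_0.
\end{equation}
Outside small discs around the $\lambda_j$, Eq.~\eqref{eq:res} gives $\|\hat g\|\le{\rm const}\,\|\hat g_0\|$. Inside them, the maximum principle gives $\|\hat g\|\le{\rm const}\,\|\psi_0\|$. The Paley--Wiener theorem now yields $\int_0^\infty\|g\|^2d\zeta\le{\rm const}\,\|\psi_0\|^2$.

For any vector $\psi_1$, Duhamel's formula reads
\begin{multline}
\langle\psi_1,(e^{ZH}-e^{ZH_0})\psi_0\rangle\\
=\int_0^Z\langle\sqrt Q\,e^{(\zeta-Z)H_0}\psi_1,Vg(\zeta)\rangle\,d\zeta.
\end{multline}
By the Cauchy--Schwarz inequality, its modulus is at most ${\rm const}\,\|\psi_1\|\|\psi_0\|$, uniformly in $Z$. Consequently, in operator norm,
\begin{equation}
M=\sum_{j=1}^ne^{\lambda_jZ}\Gamma_j+O(1).
\end{equation}
Subtracting the first $\ell-1$ rank-one terms bounds $e^{r_\ell}$ by ${\rm const}\,e^{\lambda_\ell Z}$ for $\ell\le n$, and by a constant for $\ell=n+1$. Restricting $M$ to the span of the first $\ell\le n$ eigenvectors gives the matching lower bound.

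\section{Purity of Factorable Sources}\label{app:fact}

For small $E$, Eq.~\eqref{eq:bessel} gives $B/\sqrt E=1+Exy+O(E^2)$. The part of $x$ orthogonal to the constant function has squared norm $1/12$. Thus $\sinh r_2/\sinh r_1\simeq E/12$, the remaining modes are of higher order, and $1-\cP_F\simeq2(E/12)^2$.

For large $g=\sqrt E$, set $x=1-X/g$ and $y=1-Y/g$. The large-argument expansion of $I_0$ gives the kernel on $L^2(dX)$ as
\begin{equation}
\frac{e^{2g}}{\sqrt{4\pi g}}\Big[h_g(X)h_g(Y)+\frac{XY}{2g}e^{-X-Y}+O(g^{-2})\Big].
\end{equation}
Here $h_g=e^{-X}+O(1/g)$ in $L^2$ collects the corrections that depend on one variable. The remainder is $O(g^{-2})$ in Hilbert--Schmidt norm. Indeed, for $X,Y\le g^{1/3}$ it is bounded by $g^{-2}e^{-X-Y}$ times a fixed polynomial. The other region contributes less than any power of $1/g$, because $I_0(2g\sqrt{xy})\le e^{2g-X-Y}$.

The largest eigenvalue of the bracket tends to $1/2$. The second is asymptotic to $\|(X-\frac12)e^{-X}\|^2/(2g)=1/(16g)$, and the rest have root sum of squares $O(g^{-2})$. Hence $1-\cP_F\simeq2/(8g)^2$. With $r_1\simeq2g$, this proves Eq.~\eqref{eq:floor}.

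\section{Exactly Single-Mode Sources}\label{app:pure}

Suppose $B(u,v)=\phi(u)\psi(v)$ with $\|\psi\|=1$, so that $w_u=\phi^*(u)\psi^*$. Define $h_u=(C_u^\dagger)^{-1}\psi^*$. Then $e_u=\phi^*(u)h_u$, and
\begin{equation}
\partial_uh=-K_u^\dagger h=-|\phi|^2h\int_v^\infty|h|^2dv'.
\end{equation}
This equation is locally Lipschitz in $L^2$. Its unique solution starting from $\psi^*$ is $h=\psi^*/(1+\Phi\Psi)$, as one checks using
\begin{equation}
\int_v^\infty|h|^2dv'=\frac{\Psi}{1+\Phi\Psi}.
\label{eq:tail}
\end{equation}
This gives Eq.~\eqref{eq:rankone}. Conversely, for that $q$, the same $h$ solves $\partial_uh=-K_u^\dagger h$. Hence $C_u^\dagger h_u=\psi^*$ and $B=\phi\psi$.

For the source~\eqref{eq:perfect}, put $k=1/(\Delta d)$. Then $q=k\sech k(v-u)$ on $0<u<T$. This is Eq.~\eqref{eq:rankone} with $\phi=\sqrt{2k}\,e^{ku}$ on $(0,T)$ and $\psi=\sqrt{k/2}\,\sech kv$. The source is therefore single mode, with $\sinh^2r_1=\|\phi\|^2=e^{2kT}-1$.

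For necessity, write a physical coupling as
\begin{equation}
q=F(v+\sigma u)\,P(\gamma_1u+\gamma_2v).
\end{equation}
The two arguments are proportional to $z$ and $t$. We have $\sigma=1$ for co-propagation and $\sigma=-1$ for counter-propagation. The coefficient $\gamma_2$ vanishes exactly when $v_g^p=v_g^s$, and $\gamma_1$ exactly when $v_g^p=v_g^i$. Assume Eq.~\eqref{eq:rankone}, and let $U$ and $W$ be the sets where $\phi$ and $\psi$ are nonzero. Null sets are ignored below.

\emph{Case $\gamma_1\gamma_2\ne0$.} Comparing the sets where $q\ne0$ gives
\[
1_U(u)1_W(v)=1_{F\ne0}(v+\sigma u)\,1_{P\ne0}(\gamma_1u+\gamma_2v).
\]
Multiply by $e^{-v^2}$ and integrate over $v$. The right side becomes continuous in $u$, because translations are continuous in $L^1_{\rm loc}$. Thus $U=\mathbb R$, and likewise $W=\mathbb R$.

We may now take the mixed finite difference of $\ln|q|$ over $[u,u+1]\times[v,v+1]$. The factors $\phi$ and $\psi$ drop out. Since $-\partial_u\partial_v\ln(1+\Phi\Psi)=|q|^2$, the result is the integral $J$ of $|q|^2$ over that square. It is continuous and vanishes at infinity. The form $q=FP$ shows that $J$ is also a function of $z$ plus a function of $t$, so
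\begin{equation}
J(z,t)=J(z',t)+J(z,t')-J(z',t').
\end{equation}
Letting $z',t'\to\infty$ gives $J=0$, which contradicts $E>0$.

\emph{Case $\gamma_2=0$.} The case $\gamma_1=0$ follows by exchanging signal and idler. Define
\[
\rho(w)=\int_w^\infty|F|^2\Big/\int_{-\infty}^w|F|^2,
\]
a continuous, nonincreasing function with values in $[0,\infty]$. For $u\in U$, we compute the same ratio of tails of $|q(u,\cdot)|^2$ from Eq.~\eqref{eq:tail} and find
\begin{equation}
\rho(v+\sigma u)=[1+\Phi(u)]\,\frac{\Psi(v)}{1-\Psi(v)}.
\label{eq:odds}
\end{equation}
Choose $v$ with $\Psi(v)=1/2$. The right side increases along $U$, whereas for $\sigma=1$ the left side cannot increase. This excludes co-propagation.

For $\sigma=-1$, Eq.~\eqref{eq:odds} shows that translating $\rho$ by any element of $U-U$ multiplies it by a positive constant. By Steinhaus's theorem, $U-U$ contains an interval around zero. Continuity then forces $\rho(w)=e^{-2k(w-w_0)}$ with $k>0$, so $|F|\propto\sech k(w-w_0)$.

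It follows that $\ln(1+\Phi)=2ku+{\rm const}$ on $U$. Its derivative, which equals $\int|q|^2dv$, is $2k$ on $U$ and zero off $U$. These two facts are compatible only if $U$ has no gaps. Thus $U$ is an interval, which is finite because $E$ is finite. On it, $|q|=k\sech k(v-u-w_0)$. This completes the proof of Result~3.

\end{document}
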